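# A short proof of Anshelevich's theorem on orthogonal free Sheffer polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anshelevich proved that pseudo-orthogonal polynomials in non-commuting variables with a resolvent-type generating function are governed by one matrix of quadratic polynomials. This matrix gives the generating function, the recursion, and a second-order equation for the free cumulants. We derive all three statements from a first-order identity satisfied by every resolvent-type generating function. We also obtain his classification of the orthogonal families. The proofs use only the definitions.

## 1. The theorem

Let $x_1,\dots,x_n$ and $z_1,\dots,z_n$ be two families of non-commuting variables, with each $x_i$ commuting with each $z_j$. The letters $i,j,k,s,t$ range over $\{1,\dots,n\}$. For a word $u=u_1\cdots u_r$ in this alphabet, put $|u|=r$ and $x_u=x_{u_1}\cdots x_{u_r}$, and similarly for other $n$-tuples. The linear involution $*$ on $\mathbb R\langle x\rangle$ reverses monomials.

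A *series* is a formal power series in $z$ with coefficients in $\mathbb R\langle x\rangle$. It is *real* if its coefficients are real numbers. Real series commute with the $x_i$, though not with each other.

Take real series $F=1+\cdots$ and $V_i=z_i+\cdots$, where the dots stand for terms of higher degree. Their *free Sheffer polynomials* $P_u$ are defined by

$$H=\sum_u P_u(x)\,z_u=F\Big(1-\sum_i x_iV_i\Big)^{-1}.\tag{1}$$

Put $U_i=V_iF^{-1}=z_i+\cdots$.

Since $H=\sum_v x_vFV_v$, each $P_u$ is $x_u$ plus terms of lower degree. So the $P_u$ form a basis, and there is a unique linear functional $\varphi$ on $\mathbb R\langle x\rangle$ with $\varphi[H]=1$. Here $\varphi$ acts on series coefficientwise. Write $\langle p,q\rangle=\varphi[p^*q]$.

The family is *pseudo-orthogonal* if $\langle P_u,P_v\rangle=0$ for $|u|\ne|v|$, and *orthogonal* if this holds for $u\neq v$. Taking $u$ empty shows that $\varphi$ is the only unital functional for which either property can hold. As throughout [1], we assume the normalization

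$$\varphi[x_i]=0,\qquad \varphi[x_ix_j]=\delta_{ij}.\tag{2}$$

In particular $P_i=x_i$.

The *left derivatives* $D_i$ are given by $D_i1=0$ and $D_i(z_jz_u)=\delta_{ij}z_u$. They do not act on $x$. Thus every series satisfies

$$f=f(0)+\sum_i z_i\,D_if.\tag{3}$$

Let $M(z)=\sum_{|u|\ge1}\varphi[x_u]z_u$. As in [1], the *free cumulant generating function* $R$ of $\varphi$ is defined by

$$R\big(z_1(1+M(z)),\dots,z_n(1+M(z))\big)=M(z).\tag{4}$$

**Theorem 1** (Anshelevich [1, Theorem 6]). *Suppose that the $P_u$ are pseudo-orthogonal. Then there is a matrix $Q$ of real polynomials*

$$Q_{ij}(z)=\delta_{ij}+\sum_tB_{ij}^tz_t+\sum_{s,t}C_{ij}^{st}z_sz_t\tag{5}$$

*with the following properties.*

**(a)** *$z_j=\sum_iU_iQ_{ij}$ for all $j$. In terms of row vectors, $U=zQ^{-1}$.*

**(b)** *For all letters $i,s,t$ and all words $u$,*

$$x_iP_s=P_{is}+\sum_jB_{ij}^sP_j+\delta_{is},$$

$$x_iP_{stu}=P_{istu}+\sum_jB_{ij}^sP_{jtu}+\sum_j\big(\delta_{is}\delta_{jt}+C_{ij}^{st}\big)P_{ju}.$$

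**(c)** *$D_iD_jR=Q_{ij}(D_1R,\dots,D_nR)$ for all $i,j$.*

The proof also gives the coefficients:

$$B_{ij}^t=\varphi[x_jx_ix_t],\qquad C_{ij}^{st}=\langle P_{ij},P_{st}\rangle-\delta_{is}\delta_{jt}.\tag{6}$$

## 2. Earlier proofs and what is new

**Several variables.** The proof in [1] rests on three earlier results:

- a three-term recursion for general pseudo-orthogonal families [1, Proposition 3 and Remark 1];
- a normal form for $H$ [1, Lemma 4];
- the inversion theorem $(D_iR)(U)=z_i$, quoted from [2, Theorem 3.21].

It then introduces right lowering operators on the polynomials and applies them both to the generating function and to the general recursion. Comparing the results gives a system of relations among three arrays of word-indexed coefficients, which is solved recursively.

I know of no other proof of Theorem 1 in several variables. The sequel [3] extends the classification of orthogonal families to non-faithful states. It quotes the same normal form and inversion theorem, and derives the cumulant equation from a Fock space model using non-crossing partitions. The later papers [5, 8] compute resolvent-type generating functions for given Fock space models, which is the opposite direction.

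**One variable.** For $n=1$ there are several treatments [4, 6, 7, 10, 12]. The closest to ours is that of Bryc, Fakhfakh and Młotkowski [10, Section 3], who integrate $P_2$ against the generating function. They start from the theory of Cauchy–Stieltjes kernel families [9, 11]. That theory supplies the commutative formula $H=\mathbb V(z)/(\mathbb V(z)+z(z-x))$ and identifies $\mathbb V$ as a variance.

**What is new.** The contribution is the proof in several variables. Cancelling the left factors $U_i$ in $H^{-1}H=1$ gives an identity

$$(x_i-m_i)H=\sum_jA_{ij}D_jH$$

with real series $m_i$ and $A_{ij}$. Two applications of $\varphi$ then give $m_i=z_i$ and $A_{ij}=\varphi[x_jx_iH]-z_iz_j$. The latter is quadratic by the definition of pseudo-orthogonality.

This removes the general three-term recursion, the lowering operators and the coefficient system. The normal form and the inversion theorem come out along the way, in (11). Positivity is never used, and pseudo-orthogonality enters only through its two consequences

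$$\varphi[x_jP_u]=0\quad(|u|\ge2),\qquad \varphi[x_jx_iP_u]=0\quad(|u|\ge3).\tag{7}$$

**Borrowed ideas.** For $n=1$ and $m_1=z_1$, the identity above is the difference equation for free exponential families of Bryc and Ismail [11]; see [10, Section 1]. Reading $m$ and $A$ as a mean and a variance comes from that theory. The expansion of $z_j$ in terms of the $U_i$, and its link with $D_iD_jR$, appear in [1]. The sufficiency argument in Section 4 is the usual Favard argument, as in [1, 3].

## 3. Proof of Theorem 1

**Lemma.** *Every series $f$ without constant term can be written uniquely as $\sum_iU_if_i$. If $f$ is real, so are the $f_i$.*

*Proof.* The coefficient of $z_iz_u$ in $\sum_jU_jf_j$ is the coefficient of $z_u$ in $f_i$, plus a real linear combination of coefficients of the $f_j$ at words shorter than $u$. So the equations for the coefficients of the $f_i$ have a unique solution, by induction on $|u|$. ∎

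We refer to the uniqueness statement as *cancelling the $U_i$*.

**Step 1: the identity.** By the lemma, define real series $m_i$ and $A_{ij}$ by

$$F^{-1}-1=\sum_iU_im_i,\qquad z_j=\sum_iU_iA_{ij}.\tag{8}$$

By (1),

$$H^{-1}=\Big(1-\sum_ix_iV_i\Big)F^{-1}=1-\sum_iU_i(x_i-m_i).$$

Multiply on the right by $H$, and use (3) and (8):

$$\sum_iU_i(x_i-m_i)H=H-1=\sum_jz_jD_jH=\sum_iU_i\sum_jA_{ij}D_jH.$$

Cancelling the $U_i$ gives

$$\boxed{(x_i-m_i)H=\sum_jA_{ij}\,D_jH.}\tag{9}$$

**Step 2: parts (a) and (b).** The functional $\varphi$ commutes with $D_j$ and with multiplication by real series. Applying it to (9) and using $\varphi[H]=1$ gives $m_i=\varphi[x_iH]$. By (2) and (7), this equals $z_i$.

Next multiply (9) on the left by $x_k$ and apply $\varphi$. The right side becomes $\sum_jA_{ij}D_jz_k=A_{ik}$, so

$$A_{ik}=\varphi[x_kx_iH]-z_iz_k.\tag{10}$$

By (7), only the terms of $H$ of degree at most two contribute. Hence

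$$A_{ij}=\delta_{ij}+\sum_t\varphi[x_jx_ix_t]\,z_t+\sum_{s,t}\big(\varphi[x_jx_iP_{st}]-\delta_{is}\delta_{jt}\big)z_sz_t .$$

So $Q:=A$ has the form (5). Its coefficients are given by (6), because $P_{ij}-x_ix_j$ has degree at most one and is therefore orthogonal to $P_{st}$.

Part (a) is now the second equation of (8). Since $D_jH=\sum_uP_{ju}z_u$, the two lines of (b) are the coefficients of $z_s$ and of $z_sz_tz_u$ in (9).

**Step 3: part (c).** Applying $\varphi$ to (1) gives $1+M(V)=F^{-1}$. Substituting $V$ for $z$ in (4) therefore gives $R(U)=F^{-1}-1$. On the other hand, (3) gives $R(U)=\sum_iU_i\,(D_iR)(U)$. Comparing with (8) and cancelling the $U_i$, we have

$$F^{-1}=1+R(U),\qquad (D_iR)(U)=m_i.\tag{11}$$

Thus $(D_jR)(U)=z_j$. In particular $D_jR$ has no constant term, so (3) gives $z_j=\sum_iU_i\,(D_iD_jR)(U)$. Comparing with (8) and cancelling again,

$$(D_iD_jR)(U)=A_{ij}.\tag{12}$$

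So both sides of (c) become $Q_{ij}(z)$ when $U$ is substituted for $z$. This substitution is injective, because it preserves the lowest nonzero homogeneous part of a series. This proves (c). ∎

## 4. The classification of orthogonal families

We now prove the companion result [1, Corollary 7]. The same argument covers the non-faithful case treated in [3]. A *state* is a unital functional with $\varphi[p^*p]\ge0$ for all $p$. It is *faithful* if equality holds only for $p=0$.

Start from any unital linear functional $\varphi$ satisfying (2). Then $D_iR=z_i+\cdots$, so the equations $(D_iR)(U)=z_i$ determine series $U_i=z_i+\cdots$ degree by degree. The *canonical family* of $\varphi$ is defined by

$$\sum_uP_uz_u=\Big(1-\sum_ix_iU_i+R(U)\Big)^{-1}.\tag{13}$$

By (11), every pseudo-orthogonal free Sheffer family is the canonical family of its functional. A state is called *free Meixner* if its canonical family is orthogonal.

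**Theorem 2.** *Let $\varphi$ be a unital linear functional satisfying (2), and let $(P_u)$ be its canonical family.*

1. *For any $Q$ of the form (5), statements (a), (b) and (c) are equivalent.*

2. *The family is orthogonal if and only if these statements hold with coefficients satisfying*

$$C_{ij}^{st}=\delta_{is}\delta_{jt}\,c_{ij},\qquad B_{ij}^t=B_{it}^j,\qquad B_{ij}^t\,(c_{jk}-c_{tk})=0\tag{14}$$

*for some real numbers $c_{ij}$ and all indices. In that case*

$$\langle P_u,P_u\rangle=h_u:=\prod_{1\le r<|u|}(1+c_{u_ru_{r+1}}).$$

*Consequently $\varphi$ is then a state exactly when all $c_{ij}\ge-1$, and a faithful state exactly when all $c_{ij}>-1$.*

The last condition in (14) is phrased in [1] as follows: for each $j,t$, either $B_{ij}^t=0$ for all $i$, or $c_{jk}=c_{tk}$ for all $k$.

*Proof of 1.* Solve $V_i(1+M(V))=U_i$ for $V$ degree by degree, and put $F=(1+M(V))^{-1}$. Then $U_i=V_iF^{-1}$, and (4) gives $F^{-1}=1+R(U)$. So (13) is the series $H$ of (1), and $\varphi[H]=F(1+M(V))=1$. We are therefore in the setting of Section 1.

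The derivations of (9), (11) and $m_i=\varphi[x_iH]$ used no orthogonality. By (11) and the choice of $U$, we have $m_i=z_i$. This is the only further fact used to derive (10) and (12).

If $Q=A$, then (a), (b) and (c) follow as in Section 3. Conversely, each of them forces $Q=A$:

- For (a), compare with (8) and cancel the $U_i$.
- Statement (b), together with $P_i=x_i$, says that (9) holds with $Q$ in place of $A$. Hence so does (10).
- For (c), substitute $U$ and use (12).

*Proof of 2.* Suppose that $C_{ij}^{st}=\delta_{is}\delta_{jt}c_{ij}$. Put $\gamma(i,w)=1+c_{ik}$ if the word $w$ begins with $k$, and $\gamma(i,w)=1$ if $w$ is empty. Then $h_{iw}=\gamma(i,w)h_w$, and (b) reads

$$x_iP_{tw}=P_{itw}+\sum_jB_{ij}^tP_{jw}+\delta_{it}\,\gamma(i,w)P_w.\tag{15}$$

*Necessity.* Let the family be orthogonal. Theorem 1 and (6) give the first condition of (14), with $1+c_{ij}=\langle P_{ij},P_{ij}\rangle$. The form $\langle\cdot,\cdot\rangle$ is symmetric, since it is diagonal in a basis, and it satisfies $\langle p,x_iq\rangle=\langle x_ip,q\rangle$. Hence the numbers

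$$\langle P_j,x_iP_t\rangle=B_{ij}^t,\qquad \langle P_{jk},x_iP_{tk}\rangle=B_{ij}^t(1+c_{jk}),$$

computed from (15), are symmetric in $j$ and $t$. This gives the other two conditions.

*Sufficiency.* Assume (b) and (14). Define a symmetric bilinear form by $[P_u,P_v]=\delta_{uv}h_u$, so that $[1,p]=\varphi[p]$ for every $p$. By (15) and $x_i=P_i$, the only entries of the matrix $[P_v,x_iP_u]$ that can be nonzero are

$$[P_{iw},x_iP_w]=h_{iw}=[P_w,x_iP_{iw}],\qquad [P_{jw},x_iP_{tw}]=B_{ij}^t\,\gamma(j,w)\,h_w.$$

The last expression is symmetric in $j$ and $t$ by (14). So left multiplication by each $x_i$ is symmetric for this form. Moving the letters of $p$ across one at a time gives

$$[p,q]=[1,p^*q]=\varphi[p^*q]=\langle p,q\rangle.$$

Thus $\langle P_u,P_v\rangle=\delta_{uv}h_u$. The positivity statements follow from the product formula for $h_u$, since $h_{ij}=1+c_{ij}$. ∎
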